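\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{cjec}[thrm]{Conjecture}
\newtheorem{ques}[thrm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{ex}[thrm]{Example}

\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fr}{Fr}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Pj{\mathbb{P}}
\def\A{\mathcal{A}}
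\def\J{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}

\title[Thresholds of Binomial Edge Ideals]{Thresholds of Binomial Edge Ideals\\ and the Path Packing Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
LaClair conjectured that the log canonical threshold of a binomial edge ideal is the optimal value of a linear program for fractional path packings, and that this value lies in $\Z[\frac12]$. We prove the first statement for every graph, and we determine all multiplier ideals of binomial edge ideals. We disprove the second statement: every rational number occurs modulo $\Z$.

For a graph on $n$ vertices and a prime $p\ge n$, we show that the F-threshold is within $4n/(p-1)$ of the optimal value. This is sharp up to the constant. Equality can fail, even for chordal graphs. For one graph on $19$ vertices, it holds at an odd prime exactly when that prime is ordinary for the newform of weight $4$ and level $8$.
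\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Howald \cite{How}, the multiplier ideals of a monomial ideal can be read off from a polyhedron. For the edge ideal of a graph, the log canonical threshold is then the fractional matching number, and the F-threshold has the same value in every characteristic. This paper determines how much of that picture holds for binomial edge ideals.

Let $G=(V,E)$ be a simple graph with $V=\{1,\dots,n\}$ and $E\neq\varnothing$. Its \emph{binomial edge ideal} \cite{HHHKR,Oht} is
\[
J_G:=(f_{uv}\mid uv\in E,\ u<v),\qquad f_{uv}:=X_uY_v-X_vY_u,
\]
in the polynomial ring $R$ on $X_1,\dots,X_n,Y_1,\dots,Y_n$. We write $\lct(J_G)$ for its log canonical threshold at the origin over $\C$, and $\ft(J_{G,p})$ for its F-threshold over $\F_p$.

Let $E[U]$ be the set of edges inside $U\subseteq V$, let $\delta(v)$ be the set of edges at $v$, and put $x(F):=\sum_{e\in F}x_e$. LaClair \cite{LaC} introduced the linear program which maximizes $x(E)$ over the polytope
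\begin{equation}\label{eq_P}
P(G):=\left\{x\in\R^E_{\ge0}\ \middle|\
\begin{array}{ll}
x(\delta(v))\le 2 &\text{for all } v\in V,\\
x(E[U])\le |U|-1&\text{for all } U\subseteq V,\ |U|\ge2
\end{array}\right\}.
\end{equation}
The lattice points of $P(G)$ are the unions of vertex disjoint paths. We denote the optimal value by $\PP_G$; it is called $\PP_{G,\mathbb Q}$ in \cite{LaC}. LaClair showed that $\ft(J_{G,p})\le\PP_G$ always holds, and his main theorem is the following.

\begin{theoremx}[\cite{LaC}]\label{thm_laclair}
If $G$ is a block graph, then $\ft(J_{G,p})=\lct(J_G)=\PP_G\in\Z[\frac12]$ for all primes $p$.
\end{theoremx}

\begin{cjec}[{\cite[Conjecture 1.3]{LaC}}]\label{conj}
Every graph $G$ satisfies
\begin{enumerate}
\item $\lct(J_G)=\PP_G$,
\item $\PP_G\in\Z[\frac12]$.
\end{enumerate}
\end{cjec}

LaClair also verified the conjecture for graphs of K\"onig type, and Williams \cite{Wil} has since shown that this class contains all cocomparability graphs. We know of no further cases in the literature. We settle both parts. In Section \ref{sec_lct} we prove part (1), as a consequence of a formula for all multiplier ideals of $J_G$.

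\begin{theoremx}[Theorem \ref{thm_mult}, Corollary \ref{cor_lct}]\label{thm_intro_lct}
For every graph $G$, we have $\lct(J_G)=\PP_G$.
\end{theoremx}

Musta\c t\u a and Zhang \cite{MZ} showed that for any fixed ideal the two thresholds differ by at most $C/p$ for $p\gg0$, where $C$ and the range of $p$ depend on the ideal. In Section \ref{sec_ft} we obtain an explicit estimate which depends only on the number of vertices.

\begin{theoremx}\label{thm_intro_ft}
For every graph $G$ on $n$ vertices and every prime $p\ge n$,
\[
\PP_G-\frac{4n}{p-1}\ \le\ \ft(J_{G,p})\ \le\ \PP_G.
\]
\end{theoremx}

The remaining assertions of Theorem \ref{thm_laclair} do not extend to all graphs. In Section \ref{sec_counter} we prove

\begin{theoremx}\label{thm_intro_counter}
For each $N\ge2$ there is a connected planar graph $G_N$ with $7N-6$ vertices and maximum degree three such that $\lct(J_{G_N})=\PP_{G_N}=6N-5-\frac1N$ and
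\[
\ft(J_{G_N,p})=
\begin{cases}
6N-5-\dfrac1N, & p\equiv1\pmod N,\\[2ex]
6N-5-\dfrac{\lceil p/N\rceil}{p}, &\text{otherwise.}
\end{cases}
\]
\end{theoremx}

Thus $G_3$, which has $15$ vertices and $\PP_{G_3}=38/3$, disproves part (2) of Conjecture \ref{conj}. We deduce that the error term in Theorem \ref{thm_intro_ft} has the optimal order (Corollary \ref{cor_sharp}), and we give chordal counterexamples (Proposition \ref{prop_chordal}). The closely related subtour polytope of the traveling salesman problem is known to have vertices with large denominators; see \cite{Pri}. The point here is that denominators survive in the optimal value of the unweighted problem.

It remains to ask for which primes the two thresholds agree. In Section \ref{sec_modular} we show that this is an arithmetic question. Let
\[
\eta(2z)^4\eta(4z)^4=\sum_{k\ge1}\gamma(k)e^{2\pi ikz}
\]
be the newform of weight $4$ and level $8$.

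\begin{theoremx}\label{thm_intro_mod}
There is a graph $\Gamma$ on $19$ vertices with $\lct(J_\Gamma)=18$ such that, for every odd prime $p$, we have $\ft(J_{\Gamma,p})=18$ if and only if $p\nmid\gamma(p)$.
\end{theoremx}

Musta\c t\u a, Takagi and Watanabe \cite[Conjecture 3.6]{MTW} predict that the two thresholds of any ideal agree for infinitely many $p$. We do not prove this for binomial edge ideals. By Theorem \ref{thm_intro_mod}, the single case of $J_\Gamma$ is equivalent to the existence of infinitely many ordinary primes for this newform, which to our knowledge is open (see the discussion of \cite[Conjecture 10.4]{Fu}).

\section{Background}

\subsection{Linear Programs}

For $F\subseteq E$, let $\rk F$ be the size of a largest forest in $F$. Summing \eqref{eq_P} over the components of $F$ gives $x(F)\le\rk F$ for $x\in P(G)$. The next lemma is a standard uncrossing argument; compare \cite{Goe}.

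\begin{lem}\label{lem_support}
A vertex $x$ of $P(G)$ has at most $2n-1$ nonzero coordinates.
\end{lem}

\begin{proof}
Let $E'$ be the support of $x$. Call $F\subseteq E'$ \emph{tight} if $x(F)=\rk F$. Since $\rk$ is submodular, tight sets are closed under union and intersection. Take a maximal chain $\varnothing=F_0\subsetneq\dots\subsetneq F_k$ of tight sets. The numbers $\rk F_i=x(F_i)$ increase strictly, so $k\le n-1$.

If $F$ is tight, then by maximality $F\subseteq F_k$, and $F_{i-1}\cup(F\cap F_i)$ is $F_{i-1}$ or $F_i$. So $F$ is a union of sets $F_i\smallsetminus F_{i-1}$. Whenever $x(E[U])=|U|-1$, the set $E[U]\cap E'$ is tight. Hence the active constraints of this type have rank at most $n-1$ on $\R^{E'}$. Together with at most $n$ degree constraints they determine $x$.
\end{proof}

\subsection{Multiplier Ideals}

Our reference is \cite[Chapter 9]{Laz}. If $\m$ is the homogeneous maximal ideal of $R$, then $\lct(J_G)=\sup\{c\mid\J(J_G^c)\not\subseteq\m\}$. We need the summation formula.

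\begin{thrm}[\cite{Tak,JM}]\label{thm_sum}
For nonzero ideals $\mathfrak a_1,\dots,\mathfrak a_r$ on a smooth complex variety and $c\ge0$,
\[
\J\big((\mathfrak a_1+\dots+\mathfrak a_r)^c\big)=\sum_{x\in\R^r_{\ge0},\ x_1+\dots+x_r=c}\J(\mathfrak a_1^{x_1}\cdots\mathfrak a_r^{x_r}).
\]
\end{thrm}

\subsection{F-Thresholds}

In characteristic $p$, the letter $q$ denotes a power of $p$, and $Q:=q-1$. A \emph{weighting} of $V$ is a function $a$ from the two-element subsets of $V$ to $\N=\{0,1,\dots\}$. Elements of $\N^E$ are weightings by extension by zero, and $a(E[U])$, $a(\delta(v))$ are computed in the complete graph when no graph is specified. Put $f^a:=\prod_{u<v} f_{uv}^{a_{uv}}$.

\begin{defn}
A weighting $a$ is \emph{$q$-admissible} if $f^a\notin\m^{[q]}$, that is, if $f^a$ has a monomial with all exponents at most $Q$. Let $\nu(q)$ be the maximum of $a(E)$ over the $q$-admissible $a\in\N^E$.
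\end{defn}

Admissibility is preserved when weights are decreased. By definition \cite{MTW}, we have $\ft(J_{G,p})=\lim_{q\to\infty}\nu(q)/q$. We recall a well-known bound.

\begin{lem}\label{lem_fedder}
We have $\ft(J_{G,p})\ge\nu(p)/(p-1)$.
\end{lem}

\begin{proof}
If $\Psi\notin\m^{[q]}$, then $(\m^{[pq]}:\Psi^p)=(\m^{[q]}:\Psi)^{[p]}\subseteq\m^{[p]}$, by flatness of Frobenius. Hence $\nu(pq)\ge p\,\nu(q)+\nu(p)$. Now iterate.
\end{proof}

\section{Multiplier Ideals and Linear Programs}\label{sec_lct}

In this section the field is $\C$. Put $\m_v:=(X_v,Y_v)$. For $U\subseteq V$ with $|U|\ge2$, let $I_U$ be the prime ideal generated by all $f_{uv}$ with $u,v\in U$. Ordinary and symbolic powers with exponent at most zero are understood to be $R$. The following formula is modeled on the one for hyperplane arrangements due to Musta\c t\u a \cite{Mus} and Teitler \cite{Tei}.

\begin{thrm}\label{thm_mult}
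For every graph $G$ and every $c\ge0$,
\[
\J(J_G^c)=\sum_{x\in\R^E_{\ge0},\ x(E)=c}\Bigg(\bigcap_{v\in V}\m_v^{\lfloor x(\delta(v))\rfloor-1}\ \cap\bigcap_{|U|\ge2}I_U^{(\lfloor x(E[U])\rfloor-|U|+2)}\Bigg).
\]
\end{thrm}

\begin{proof}
Write $\C^{2n}=(\C^2)^n$ and blow up the origin in each factor. The result $Z_0$ is the total space of a sum of $n$ line bundles on $(\Pj^1)^n$, and the $n$ exceptional divisors are its coordinate subbundles. The divisor of $f_{uv}$ on $Z_0$ is the sum of the exceptional divisors indexed by $u$ and $v$ and the preimage of the diagonal $\Delta_{uv}\subseteq(\Pj^1)^n$.

Let $\Pj^1[n]\to(\Pj^1)^n$ be the Fulton--MacPherson compactification \cite{FM}. It is smooth and projective. Its boundary has simple normal crossings, with one component for each $U$ with $|U|\ge2$. At the generic point, this component is the divisor obtained by blowing up the diagonal $\Delta_U$, which has codimension $|U|-1$.

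Let $Z$ be the pullback of the bundle $Z_0$ to $\Pj^1[n]$. Let $F_v$ be its coordinate subbundles and $D_U$ the preimages of the boundary components. Then $Z\to\C^{2n}$ is projective and birational, $Z$ is smooth, $\sum F_v+\sum D_U$ has simple normal crossings, and
\[
\dv f_{uv}=F_u+F_v+\sum_{U\ni u,v}D_U,\qquad K_{Z/\C^{2n}}=\sum_vF_v+\sum_U(|U|-2)D_U .
\]
The valuation of $F_v$ is the $\m_v$-adic order. The map $Z_0\to\C^{2n}$ is an isomorphism over the generic point of $V(I_U)$, and there it identifies $V(I_U)$ with the preimage of $\Delta_U$. So the valuation of $D_U$ is the order of vanishing along $V(I_U)$.

By the definition of multiplier ideals, $\J(\prod_ef_e^{x_e})$ is therefore the intersection displayed in the statement. Theorem \ref{thm_sum} finishes the proof.
\end{proof}

\begin{cor}\label{cor_lct}
For every graph $G$, we have $\lct(J_G)=\PP_G$.
\end{cor}

\begin{proof}
The summand indexed by $x$ is not contained in $\m$ exactly when all of its exponents are at most zero. This means that $x(\delta(v))<2$ and $x(E[U])<|U|-1$ for all $v$ and $U$. Such $x$ lie in $P(G)$, and they include $(1-\epsilon)P(G)$ for $0<\epsilon<1$. So the supremum of $x(E)$ over them is $\PP_G$.
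\end{proof}

\section{F-Thresholds and Linear Programs}\label{sec_ft}

\subsection{Admissible Weightings}

Throughout this section the characteristic is $p$. For a weighting $a$ put
\[
g^a:=\prod_{u<v}(t_u-t_v)^{a_{uv}}\in\F_p[t_v\mid v\in V],\qquad\n_q:=(t_v^q\mid v\in V).
\]
The coefficient of $t^\alpha$ in $g^a$ equals the coefficient of $\prod_vX_v^{\alpha_v}Y_v^{a(\delta(v))-\alpha_v}$ in $f^a$, and $f^a$ has no other monomials. We write $a|_U$ for the restriction of $a$ to $U$. We write $a/U$ for the weighting obtained by identifying $U$ to a point, discarding the pairs inside $U$, and adding the weights of parallel pairs.

The first lemma recovers LaClair's upper bound.

\begin{lem}\label{lem_upper}
If $a\in\N^E$ is $q$-admissible, then $g^{a|_U}\notin\n_q$ for all $U$, and $a/Q\in P(G)$. In particular $\nu(q)\le Q\PP_G$ and $\ft(J_{G,p})\le\PP_G$.
\end{lem}

\begin{proof}
Clearly $a(\delta(v))\le2Q$. Also $g^a\notin\n_q$, so its factor $g^{a|_U}$ is not in $\n_q$. Fix $o\in U$. This factor is a form in the $|U|-1$ differences $t_v-t_o$, whose $q$-th powers lie in $\n_q$. Hence its degree is at most $Q(|U|-1)$.
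\end{proof}

Call a weighting of $V$ \emph{$q$-spanning} if its total weight is $Q(|V|-1)$. Put
\[
\sigma_V:=\sum_{\beta\in\N^V,\ |\beta|=Q}\ \prod_{v\in V}t_v^{Q-\beta_v}.
\]

\begin{lem}\label{lem_hasse}
Let $a$ be $q$-spanning.
\begin{enumerate}
\item There is a scalar $h(a)\in\F_p$ with $g^a\equiv h(a)\sigma_V\pmod{\n_q}$. For any $o\in V$, it is the coefficient of $\prod_{v\ne o}t_v^Q$ in $g^a|_{t_o=0}$.
\item Suppose $a(\delta(v))\le2Q$ for all $v$. Then $a$ is $q$-admissible if and only if $h(a)\ne0$.
\item If $a|_U$ is $q$-spanning, then $h(a)=\pm h(a|_U)\,h(a/U)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As a form of degree $Q(|V|-1)$ in the differences $t_v-t_o$, the polynomial $g^a$ is congruent to a scalar multiple of $\prod_{v\ne o}(t_v-t_o)^Q$. Since $(t_v-t_o)^Q=\sum_{j=0}^Qt_v^{Q-j}t_o^j$, this product is congruent to $\sigma_V$.

(2) Necessity follows from (1). The nonnegative integers $2Q-a(\delta(v))$ have sum $2Q$. So there is $\beta\in\N^V$ with $|\beta|=Q$ and $\beta_v\le2Q-a(\delta(v))$. If $h(a)\ne0$, the corresponding term of $\sigma_V$ gives a monomial of $f^a$ with all exponents at most $Q$.

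(3) Fix $o\in U$. Modulo $\n_q$, we have $g^{a|_U}\equiv h(a|_U)\prod_{v\in U\smallsetminus o}(t_v-t_o)^Q$, and this is annihilated by $t_v-t_o$ for all $v\in U$. So in the remaining factors of $g^a$ we may replace each such $t_v$ by $t_o$, which turns their product into $\pm g^{a/U}$. Now apply (1) to $a/U$.
\end{proof}

A tuple of nonnegative integers is a \emph{$q$-splitting} if its entries have sum $Q$ and add without carries in base $p$. Equivalently, the entries are less than $q$ and their digits sum to $p-1$ in each position. Adding some entries together, or inserting zeros, preserves this property. Conditions of this kind are familiar from the work of Hern\'andez \cite{Her}.

\begin{lem}\label{lem_cycle}
Let $a$ be a weighting of a cycle with $k$ edges, with weights $Q-y_1,\dots,Q-y_k$, where $0\le y_i\le Q$.
\begin{enumerate}
\item If $g^a\notin\n_q$, then there is a $q$-splitting $z$ with $z_i\le y_i$ for all $i$.
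\item If $y$ is a $q$-splitting, then $a$ is $q$-spanning and $h(a)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_1,\dots,s_{k-1}$ be the successive differences of the variables along the first $k-1$ edges. These extend to a linear system of coordinates, whose $q$-th powers generate $\n_q$. We have
\[
g^a=\pm(s_1+\dots+s_{k-1})^{Q-y_k}\prod_{i<k}s_i^{Q-y_i}.
\]
So $g^a\notin\n_q$ if and only if some multinomial coefficient $\binom{Q-y_k}{z_1,\dots,z_{k-1}}$ with $z_i\le y_i$ is nonzero modulo $p$. By Lucas's theorem, this nonvanishing says that $(z_1,\dots,z_{k-1},y_k)$ is a $q$-splitting. Both claims follow.
\end{proof}

\subsection{Logarithmic Forms on Wonderful Models}

Let $\A$ be a finite set of pairwise nonproportional linear forms which spans the linear forms on $\Pj^d$. Let $M_\A$ be the complement of the corresponding hyperplanes. The \emph{wonderful model} $W_\A$ is the closure of $M_\A$ in $\prod_{\varnothing\ne S\subseteq\A}\Pj^{|S|-1}$, under the maps $(l)_{l\in S}$. A \emph{flat} is the intersection of $\A$ with a linear space of forms. We use two standard facts \cite{DCP}.
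\begin{enumerate}
\item[(W1)] The variety $W_\A$ is obtained by blowing up the intersections of the hyperplanes in order of increasing dimension. It is smooth, and $D:=W_\A\smallsetminus M_\A$ has simple normal crossings. There is one component $D_L$ for each flat $\varnothing\ne L\subsetneq\A$. It has discrepancy $\rk L-1$, and its valuation is the order of vanishing along the zero set of $L$.
\item[(W2)] The variety $W_\A$ is covered by open subsets of affine spaces with coordinates $s_j=z_j/z_{j-1}$, $1\le j\le d$, where $z_0,\dots,z_d\in\A$ is a basis. On such a chart $D=\{s_1\cdots s_d=0\}$, and each $l\in\A$ is a unit times some $z_j$.
\end{enumerate}
Over $\C$ the next lemma is due to Esnault, Schechtman and Viehweg \cite{ESV}. Eur \cite{Eur} proved the case $i=d$ in all characteristics.

\begin{lem}\label{lem_vanish}
Over any field, $H^j(W_\A,\Omega^i(\log D))=0$ for all $i$ and all $j>0$.
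\end{lem}

\begin{proof}
We first compare compactifications. Let $W$ be smooth and projective, and let $\Delta$ be a simple normal crossings divisor with $W\smallsetminus\Delta=M_\A$. Suppose that the identity of $M_\A$ extends to a morphism $\pi:W_\A\to W$. By (W2), the sheaf $\Omega^1(\log D)$ is generated by the forms $\dlog(l/l')$ with $l,l'\in\A$. These are also sections of $\Omega^1_W(\log\Delta)$. So $\pi^*\Omega^1_W(\log\Delta)\to\Omega^1(\log D)$ is onto, and hence an isomorphism. A projective birational morphism of smooth varieties satisfies $R\pi_*\cO=\cO$ \cite{CR}. Therefore
\begin{equation}\label{eq_compare}
H^j(W,\Omega^i(\log\Delta))\cong H^j(W_\A,\Omega^i(\log D)).
\end{equation}

We now argue by induction on $|\A|$. If $|\A|=d+1$, then $\Omega^1(\log D)$ is trivial, and $H^j(W_\A,\cO)=H^j(\Pj^d,\cO)=0$. Otherwise choose $l\in\A$ such that $\A':=\A\smallsetminus\{l\}$ still spans. Let $\A''$ be the arrangement induced on $\{l=0\}$. Let $D'$ be the boundary of $W_{\A'}$, and let $H\subseteq W_{\A'}$ be the strict transform of $\{l=0\}$.

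On a chart of $W_{\A'}$ write $l=\sum_{i\ge k}c_iz_i$ with $c_k\ne0$. Then $l=z_k\rho$, where
\[
\rho=c_k+c_{k+1}s_{k+1}+c_{k+2}s_{k+1}s_{k+2}+\cdots .
\]
If $k=d$, then $\rho$ has no zeros. Otherwise $s_{k+1}\,\partial\rho/\partial s_{k+1}=\rho-c_k$, so neither $s_{k+1}$ nor $\partial\rho/\partial s_{k+1}$ vanishes at a zero of $\rho$. Thus $H=\{\rho=0\}$ is smooth and $D'+H$ has simple normal crossings. We obtain the residue sequence
\[
0\to\Omega^i(\log D')\to\Omega^i(\log(D'+H))\to\Omega_H^{i-1}(\log D'|_H)\to0 .
\]

By (W2), any nonempty set of forms of an arrangement generates an invertible ideal on its wonderful model. So there are morphisms $W_\A\to W_{\A'}$ and $W_{\A''}\to H$, and \eqref{eq_compare} applies to both. The outer terms of the sequence have no higher cohomology, by induction. Hence the same holds for the middle term, which proves the lemma for $\A$.
\end{proof}

\subsection{The Lower Bound}

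The use of the logarithmic de Rham complex in what follows goes back to Hara \cite{Har}, and it also underlies \cite{MZ}. Lemma \ref{lem_vanish} lets us carry it out with a single Frobenius.

\begin{prop}\label{prop_key}
Let $p\ge n$, and let $m\in\N^E$ satisfy $m/(p-1)\in P(G)$. Then the weighting $a_e:=\max(m_e-1,0)$ is $p$-admissible.
\end{prop}

\begin{proof}
Let $E'$ be the support of $m$. Put $k_v:=|\delta(v)\cap E'|$ and $g:=\prod_{uv\in E',\,u<v}(t_u-t_v)$, so that $g^m=g\cdot g^a$. Consider the multigraph with $m_e$ copies of each edge $e$. Orient it so that the indegree and outdegree of each vertex differ by at most one. If $b_v$ is the indegree of $v$, then
\begin{equation}\label{eq_orient}
b_v\le p-1,\qquad m(\delta(v))-b_v\le p-1,\qquad m(E[S])\le\sum_{v\in S}b_v\quad\text{for all }S\subseteq V.
\end{equation}
Put $d:=n-1$, and let $W$ be the wonderful model over $\F_p$ of the arrangement
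\[
\A:=\{t_v\mid v\in V\}\cup\{t_u-t_v\mid uv\in E',\ u<v\}
\]
in $\Pj^d$. On $W$ consider the rational function and the rational form
\[
\varphi:=g^m/t^b,\qquad\theta:=\dlog(t_1/t_n)\wedge\dots\wedge\dlog(t_{n-1}/t_n).
\]
Their divisors are supported on $D$. Put $B:=\dv\varphi$ and $A:=\lceil B/p\rceil$.

\emph{Step 1: $\theta$ is a global section of $\Omega^d(\log D)(-A)$.}
Given a flat $L$, let $S:=\{v\mid t_v\in L\}$. The edges whose forms lie in $L$ are those of $E'\cap E[S]$, together with a set $F$ of edges having no end in $S$. Then $\rk L=|S|+\rk F$. By (W1) and \eqref{eq_orient},
\begin{align*}
\ord_{D_L}\theta+1&=\rk L-|S|=\rk F,\\
\ord_{D_L}\varphi&=m(F)+m(E[S])-\sum_{v\in S}b_v\le m(F)\le p\rk F .
\end{align*}
This proves the claim.

\emph{Step 2: there is $\omega\in H^0(W,\Omega^d(\log D))$ with $\mathcal C(\varphi\omega)=\theta$, where $\mathcal C$ is the Cartier operator.}
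Let $K^\bullet:=\Omega^\bullet(\log D)(-B)$, a subcomplex of the rational de Rham complex. The coefficients of $pA-B$ lie between $0$ and $p-1$. Hence the inclusion $\Omega^\bullet(\log D)(-pA)\subseteq K^\bullet$ is a quasi-isomorphism \cite[Lemma 3.3]{Har}.

The arrangement $\A$ is graphic, so it is defined over $\Z$ with the same intersection lattice in all characteristics. By (W1), the pair $(W,D)$ lifts to $\Z/p^2$. For a liftable pair of dimension less than $p$, Deligne and Illusie \cite[\S4.2]{DI} show that $\Fr_*\Omega^\bullet(\log D)$ is isomorphic in the derived category to $\bigoplus_i\Omega^i(\log D)[-i]$, compatibly with the Cartier isomorphism. This applies since $d<p$. Tensoring with $\cO(-A)$ gives
\[
\Fr_*K^\bullet\ \cong\ \bigoplus_i\Omega^i(\log D)(-A)[-i].
\]
So the edge map $\mathbb H^d(W,K^\bullet)\to H^0(W,\Omega^d(\log D)(-A))$ is onto.

On the other hand, the sheaves $K^i=\varphi\,\Omega^i(\log D)$ have no higher cohomology, by Lemma \ref{lem_vanish}. So $H^0(W,K^d)\to\mathbb H^d(W,K^\bullet)$ is onto as well. The composite of these two maps is $\mathcal C$, and Step 1 gives the claim.

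\emph{Step 3: conclusion.}
Write $\omega=(\psi/g)\,\theta$, where $\psi$ is homogeneous of degree $|E'|$. On $\Pj^d$, the form $\omega$ has at most simple poles along the hyperplanes of $\A$ and no other poles. So $\psi$ is a polynomial. Let $L$ be the flat of all forms in $\A$ not involving $t_v$. Along $D_L$, the orders of $\theta$, $g$ and $\psi$ are $-1$, $|E'|-k_v$ and $|E'|-\deg_{t_v}\psi$. Since $\ord_{D_L}\omega\ge-1$, we get $\deg_{t_v}\psi\le k_v$.

We have $\varphi\omega=g^a\psi\,t^{-b}\theta$. For a Laurent monomial $t^\lambda$ of degree zero, $\mathcal C(t^\lambda\theta)$ equals $t^{\lambda/p}\theta$ if $p$ divides $\lambda$, and equals $0$ otherwise. So Step 2 shows that $t^b$ occurs in $g^a\psi$. Therefore $g^a$ has a monomial $t^\alpha$ with $b_v-k_v\le\alpha_v\le b_v$ for all $v$. In the corresponding monomial of $f^a$, the exponent of $X_v$ is at most $b_v$. The exponent of $Y_v$ is
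\[
m(\delta(v))-k_v-\alpha_v\le m(\delta(v))-b_v.
\]
Both are at most $p-1$, by \eqref{eq_orient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_intro_ft}]
The upper bound is in Lemma \ref{lem_upper}. Let $x$ be an optimal vertex of $P(G)$, and apply Proposition \ref{prop_key} to $m_e:=\lfloor(p-1)x_e\rfloor$. We have $a_e\ge(p-1)x_e-2$ for all $e$, and fewer than $2n$ of the $x_e$ are nonzero by Lemma \ref{lem_support}. Hence $\nu(p)\ge(p-1)\PP_G-4n$, and Lemma \ref{lem_fedder} applies.
\end{proof}

\begin{rem}
Since $\lct(J_G)=\lim_{p\to\infty}\ft(J_{G,p})$ by \cite[Theorem 3.4]{MTW}, this gives a second proof of Theorem \ref{thm_intro_lct}.
\end{rem}

\section{Counterexamples to Part (2) of Conjecture \ref{conj}}\label{sec_counter}

\subsection{The Graphs $G_N$}

\begin{defn}
Let $N\ge2$. Start with the cycle $C$ whose $3N-2$ vertices, in order, are
\[
c_0,\ b_1,c_1,d_1,\ b_2,c_2,d_2,\ \dots,\ b_{N-1},c_{N-1},d_{N-1}.
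\]
For $1\le i\le N-1$, add a path $\ell_i,u_i,w_i,r_i$ on new vertices, and add the edges $b_iu_i$ and $d_iw_i$. We call these five edges the $i$-th \emph{handle}. The resulting graph is $G_N$; see Figure \ref{fig_G3}.
\end{defn}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15,v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=below:$c_0$] (c0) at (3,-1.3) {};
\foreach \i/\s in {1/0,2/4}{
\node[v,label=above left:$b_{\i}$] (b\i) at (\s,0) {};
\node[v,label=above:$c_{\i}$] (c\i) at (\s+1,0) {};
\node[v,label=above right:$d_{\i}$] (d\i) at (\s+2,0) {};
\node[v,label=left:$u_{\i}$] (u\i) at (\s,1.1) {};
\node[v,label=right:$w_{\i}$] (w\i) at (\s+2,1.1) {};
\node[v,label=left:$\ell_{\i}$] (l\i) at (\s,2) {};
\node[v,label=right:$r_{\i}$] (r\i) at (\s+2,2) {};
\draw (b\i)--(c\i)--(d\i)--(w\i)--(u\i)--(b\i);
\draw (l\i)--(u\i);
\draw (r\i)--(w\i);
}
\draw (d1)--(b2);
\draw (b1)--(c0)--(d2);
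\end{tikzpicture}
\caption{The graph $G_3$}
\label{fig_G3}
\end{figure}

Put $c_N:=c_0$, and for $0\le j\le N-1$ let $C_j$ be the set of edges on the arc of $C$ from $c_j$ to $c_{j+1}$. Let $\mu(q)$ be the least possible value of the largest entry of a $q$-splitting with $N$ entries.

\begin{prop}\label{prop_nu}
For $G_N$ we have $\nu(q)=(6N-5)Q-\mu(q)$ and $\PP_{G_N}\le6N-5-\frac1N$.
\end{prop}

\begin{proof}
\emph{Upper bounds.} Let $a$ be a real vector with $a/Q\in P(G_N)$. For an edge $e$ of $C$, call $y_e:=Q-a_e\ge0$ its \emph{deficit}. For a vertex $v$ of $C$, let $y_v$ be the sum of the deficits of the two edges of $C$ at $v$. The degree constraints give $a_{b_iu_i}\le y_{b_i}$ and $a_{d_iw_i}\le y_{d_i}$. The $i$-th handle consists of $\delta(w_i)$ and the edges $\ell_iu_i$ and $b_iu_i$, so its weight is at most $3Q+y_{b_i}$. By symmetry its weight is also at most $3Q+y_{d_i}$.

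Fix $j$. Use the first bound for $i\le j$ and the second for $i>j$. The vertices $b_1,\dots,b_j,d_{j+1},\dots,d_{N-1}$ are pairwise nonadjacent, and none of them lies on $C_j$. Writing $y(C)$ for the total deficit, we get
\begin{equation}\label{eq_arc}
\begin{split}
a(E)&\le\big((3N-2)Q-y(C)\big)+\big(3(N-1)Q+y(C)-y(C_j)\big)\\
&=(6N-5)Q-y(C_j).
\end{split}
\end{equation}
The constraint for $U=V(C)$ says that $y(C)\ge Q$. So $y(C_j)\ge Q/N$ for some $j$, which gives the bound on $\PP_{G_N}$.

If $a$ is $q$-admissible, Lemmas \ref{lem_upper} and \ref{lem_cycle} give a $q$-splitting $z\le y$. Then $(z(C_0),\dots,z(C_{N-1}))$ is a $q$-splitting, so $y(C_j)\ge\mu(q)$ for some $j$. By \eqref{eq_arc}, we obtain $\nu(q)\le(6N-5)Q-\mu(q)$.

\emph{Lower bound.} Choose a $q$-splitting $z_0\le\dots\le z_{N-1}=\mu(q)$. Give the edges
\[
c_0b_1,\quad d_1b_2,\quad\dots,\quad d_{N-2}b_{N-1},\quad d_{N-1}c_0
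\]
the deficits $z_0,\dots,z_{N-1}$, and give the other edges of $C$ deficit zero. On the $i$-th handle, give weight $Q$ to $\ell_iu_i$ and $w_ir_i$, weight $Q-z_{i-1}$ to $u_iw_i$, and weight $z_{i-1}$ to $b_iu_i$ and $d_iw_i$. The resulting weighting $a$ has
\[
a(E)=(3N-3)Q+\sum_{i=1}^{N-1}(3Q+z_{i-1})=(6N-5)Q-\mu(q).
\]
We show that $a$ is $q$-admissible.

In the product of the factors of $f^a$ from the $i$-th handle, the coefficient of
\[
(Y_{\ell_i}X_{u_i}Y_{u_i}X_{w_i}Y_{w_i}X_{r_i})^Q
\]
is $\pm(X_{b_i}Y_{d_i})^{z_{i-1}}$. Indeed, the two pendant edges must contribute $(Y_{\ell_i}X_{u_i})^Q$ and $(Y_{w_i}X_{r_i})^Q$. The other three factors must then avoid $X_{u_i}$ and $Y_{w_i}$, which leaves one term in each. It therefore suffices to find a monomial with exponents at most $Q$ in
\begin{equation}\label{eq_reduced}
f^{a|_{V(C)}}\prod_{i=1}^{N-1}(X_{b_i}Y_{d_i})^{z_{i-1}}.
\end{equation}

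Orient $C$ in the order of its definition. Let $y_v^-$ and $y_v^+$ be the deficits of the edges entering and leaving $v$. By Lemma \ref{lem_cycle}(2), and Lemma \ref{lem_hasse}(1) with $\beta_v=y_v^-$, the monomial $\prod_{v\in V(C)}X_v^{Q-y_v^-}Y_v^{Q-y_v^+}$ occurs in $f^{a|_{V(C)}}$. Since $y_{b_i}^-=z_{i-1}$ and $y_{d_i}^+=z_i\ge z_{i-1}$, it yields the required monomial of \eqref{eq_reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_intro_counter}]
If $p\equiv1\pmod N$, then $\mu(q)=Q/N$, because every digit can be taken to be $(p-1)/N$.

Otherwise put $k:=\lceil(p-1)/N\rceil=\lceil p/N\rceil$. The leading digits of a $q$-splitting sum to $p-1$, so one of them is at least $k$. Hence $\mu(q)\ge kq/p$. Conversely, $Nk>p-1$, so we can choose leading digits which are all at most $k$, with one of them less than $k$. Give all remaining digits to that entry. This shows that $\mu(q)=kq/p$.

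Proposition \ref{prop_nu} now gives the stated F-thresholds. Taking a prime $p\equiv1\pmod N$ and using Lemma \ref{lem_upper}, we see that its bound on $\PP_{G_N}$ is attained. Finally, apply Corollary \ref{cor_lct}.
\end{proof}

\begin{cor}\label{cor_sharp}
\leavevmode
\begin{enumerate}
\item Every rational number is congruent modulo $\Z$ to $\lct(J_G)=\PP_G$ for some connected planar graph $G$ of maximum degree three.
\item For every $n$ divisible by $15$, there is a graph $G$ on $n$ vertices such that $\PP_G-\ft(J_{G,p})=n/(45p)$ for all primes $p\equiv2\pmod3$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Take $k$ copies of $G_N$, and identify the vertex $r_1$ of each copy except the last with the vertex $\ell_1$ of the next. The identified vertices are cut vertices of degree two, so all constraints of the new graph follow from those of the copies. Hence the optimal value is $k(6N-5)-k/N$.

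(2) For $p\equiv2\pmod 3$ we have $\ft(J_{G_3,p})=\frac{38}3-\frac1{3p}$. Both invariants are additive over connected components \cite[Sections 2 and 3]{LaC}. Take $n/15$ disjoint copies of $G_3$.
\end{proof}

\subsection{The Case of Chordal Graphs}

Block graphs are chordal, and \cite[Section 4]{LaC} considers whether Conjecture \ref{conj} holds in this larger class. Part (2) fails there, and so does the equality of the two thresholds.

\begin{prop}\label{prop_chordal}
For odd $N\ge3$ there is a chordal graph $G_N^+\supseteq G_N$, on the same vertices, with $\PP_{G_N^+}=6N-5-\frac1N$. It satisfies $\ft(J_{G_N^+,p})=\PP_{G_N^+}$ if and only if $p\equiv1\pmod N$ or $p=N$.
\end{prop}

\begin{proof}
Add to $G_N$ all edges $b_id_i$, the edges $b_iw_i$ for $i<N/2$, the edges $d_iu_i$ for $i>N/2$, and all missing edges from $b_1$ to the other vertices $b_i$ and $d_i$. The leaves, the vertices $c_i$, and then the pairs $u_i,w_i$ can be removed one at a time as simplicial vertices. What remains is a cone over a path. So the new graph $G_N^+$ is chordal.

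Combine the constraints \eqref{eq_P} of $G_N^+$ with the following nonnegative multipliers, where $1\le i\le N-1$:
\[
\begin{array}{c|c|c|c|c|c}
b_i,\ w_i,\ \{\ell_i,u_i\}&d_i,\ u_i,\ \{w_i,r_i\}&\{b_i,c_i\}&\{c_i,d_i\}&V(C)&\text{others}\\ \hline
1-i/N&i/N&(i-1)/N&1-(i+1)/N&1/N&0
\end{array}
\]
Every edge of $G_N$ receives coefficient exactly $1$, and every new edge receives at least $1+1/N$. The right-hand sides add up to $(N-1)(6-2/N)+(3N-3)/N$. If $E^+$ is the set of new edges, then every $x\in P(G_N^+)$ therefore satisfies
\begin{equation}\label{eq_dual}
x(E(G_N^+))+\tfrac1N\,x(E^+)\le6N-5-\tfrac1N .
\end{equation}
Thus $\PP_{G_N^+}=\PP_{G_N}$.

Suppose that $\ft(J_{G_N^+,p})$ equals this value. By Lemma \ref{lem_upper} and \eqref{eq_dual}, the $q$-admissible weightings of maximal weight put weight $o(q)$ on $E^+$. Deleting that weight shows that $\ft(J_{G_N,p})=\PP_{G_N}$. The converse follows from $J_{G_N}\subseteq J_{G_N^+}$. By Theorem \ref{thm_intro_counter}, this equality holds exactly when $p\equiv1\pmod N$ or $N\mid p$.
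\end{proof}

\section{Graphs with $\PP_G=n-1$ and a Modular Form}\label{sec_modular}

When $\PP_G=n-1$, the optimal solutions are spanning, and Lemma \ref{lem_hasse} applies directly. We first use it to confirm a value suggested by computations in \cite[Section 6]{LaC}.

\begin{ex}
Let $G$ consist of the triangles $\{2,3,4\}$ and $\{7,8,9\}$, the paths $3,5,7$ and $4,6,8$, and the edges $\{1,2\}$ and $\{9,10\}$. This graph has no Hamiltonian path. Put $k:=\lfloor Q/2\rfloor$. Give weight $Q-k$ to $34$ and $79$, weight $k$ to the other edges of the triangles, and weight $Q$ to the remaining edges. Also give weight $Q-2k\le1$ to the non-edge $28$.

This weighting is $q$-spanning, and all degrees are at most $2Q$. It can be reduced to a point by repeatedly contracting a pair of weight $Q$, so $h=\pm1$ by Lemma \ref{lem_hasse}(3). Dropping the non-edge gives $\nu(q)\ge9Q-1$. Hence $\ft(J_{G,p})=9$ for every $p$.
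\end{ex}

\begin{defn}
The graph $\Gamma$ has twelve vertices $v_{ij}$, for distinct $i,j\in\{1,2,3,4\}$, and seven further vertices. For each $i$, the three vertices $v_{ij}$ form a triangle. For each pair $\{i,j\}\ne\{1,2\}$, there is a new vertex whose neighbors are $v_{ij}$ and $v_{ji}$. Finally, a leaf is attached to each of $v_{12}$ and $v_{21}$.
\end{defn}

The binomial sum in the next proof also appears as the extended graph permanent of the wheel with four spokes, studied by Crump \cite{Cru}, who observed that such permanents match coefficients of modular forms. We use the following congruence.

\begin{thrm}[Kilbourn \cite{Kil}]\label{thm_kilbourn}
For every odd prime $p$,
\[
\sum_{j=0}^{p-1}\binom{2j}{j}^4 256^{-j}\equiv\gamma(p)\pmod{p^3}.
\]
\end{thrm}

\begin{proof}[Proof of Theorem \ref{thm_intro_mod}]
Let $x^*$ have value $\frac12$ on the edges of the triangles and value $1$ on the other twelve edges, so that $x^*(E)=18$. Let $p$ be odd, and put $\kappa:=(p-1)/2$ and $a:=(p-1)x^*$. Then $a$ is $p$-spanning, with all degrees at most $2(p-1)$.

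Contract the twelve edges of weight $p-1$. Seven points remain. Five of them, indexed by the pairs $\{i,j\}\ne\{1,2\}$, form a wheel with hub $34$ and rim $13,14,24,23$. Its eight edges have weight $\kappa$, so the wheel is $p$-spanning. After the wheel is contracted, each of the two other points is joined to it with weight $p-1$. By Lemma \ref{lem_hasse}, up to sign $h(a)$ is the coefficient of $(t_1t_2t_3t_4)^{p-1}$ in
\[
(t_1t_2t_3t_4)^\kappa\big((t_1-t_2)(t_2-t_3)(t_3-t_4)(t_4-t_1)\big)^\kappa .
\]
This coefficient is $\sum_j\binom\kappa j^4$. For $0\le j<p$ we have $\binom\kappa j\equiv(-4)^{-j}\binom{2j}j\pmod p$, so Theorem \ref{thm_kilbourn} gives $h(a)=\pm\gamma(p)$ in $\F_p$. By Lemma \ref{lem_hasse}(2),
\begin{equation}\label{eq_iff}
a\text{ is $p$-admissible}\iff p\nmid\gamma(p).
\end{equation}

For $p=3$ the coefficient is $2\neq0$, so $x^*\in P(\Gamma)$ by Lemma \ref{lem_upper}. The constraint for $U=V$ now shows that $\lct(J_\Gamma)=\PP_\Gamma=18$.

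We claim that $x^*$ is the only optimal solution. The degrees of an optimal $x$ sum to $36$, so the two leaves have degree $1$ and the other $17$ vertices have degree $2$. Since $x_e\le1$ for all $e$, this forces the value $1$ on every edge outside the triangles. Each vertex of a triangle then has degree $1$ within its triangle, which forces the value $\frac12$ there.

If $p\nmid\gamma(p)$, then $\nu(p)=18(p-1)$ by \eqref{eq_iff}. Hence $\ft(J_{\Gamma,p})=18$, by Lemmas \ref{lem_fedder} and \ref{lem_upper}.

Conversely, suppose that $\ft(J_{\Gamma,p})=18$. Choose $q$-admissible weightings $a_q\in\N^E$ of total weight $\nu(q)$. The points $a_q/(q-1)$ lie in the compact set $P(\Gamma)$, and their values tend to $18$. By uniqueness, they converge to $x^*$. All coordinates of $x^*$ are positive, so for large $q$ we have
\[
a_q\ge q(1-1/p)\,x^*=(q/p)\,a
\]
coordinatewise. Then $(f^a)^{q/p}\notin\m^{[q]}$, and hence $f^a\notin\m^{[p]}$. By \eqref{eq_iff}, we conclude that $p\nmid\gamma(p)$.
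\end{proof}

For instance, the values of $\gamma(p)$ at $p=3,5,7,11$ are $-4,-2,24,-44$. So the two thresholds of $J_\Gamma$ agree at $3$, $5$ and $7$, and they differ at $11$.

The hypothesis $p\ge n$ in Theorem \ref{thm_intro_ft} enters only through the theorem of Deligne and Illusie, and we have not been able to remove it. This raises

\begin{ques}
Is there an absolute constant $c$ such that $\PP_G-\ft(J_{G,p})\le cn/p$ for all graphs $G$ on $n$ vertices and all primes $p$?
\end{ques}

\end{document}
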